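\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\F{\mathbb{F}}
\newcommand\Fq{\F_q}
\newcommand\Fqbar{\overline{\F}_q}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\Pc{\mathcal{P}}
\newcommand\fraka{\mathfrak{a}}
\DeclareMathOperator{\Ex}{\mathbf{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\USp}{USp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Uniform lower bounds on the maximal number of rational points]{Lower bounds on the maximal number of rational points on curves, uniform in the genus and the finite field}
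\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_q(g)$ be the maximal number of rational points on a curve of genus $g$ over $\Fq$. Bergstr\"om, Howe, Lorenzo Garc\'ia and Ritzenthaler proved that $N_q(g)>1+q+4\sqrt q-32$ for all $q$ and all $g\ge2$. Using fiber products of double covers of the line, we prove in the same range that $N_q(g)\ge 1+q+c\min\{g,\sqrt{g\log q}\}\sqrt q$ with an absolute constant $c>0$. The constant can be taken arbitrarily close to $1$ once $g/\log q$ is large. This is the order of magnitude suggested by the Katz--Sarnak model. We also use twisted modular curves to show that $N_q(g)\ge q^{5/8-\eps}g^{1/2}$ for $g\ge q^{3/4}$ and large $q$ prime to $30$.
\end{abstract}

\maketitle

\section{Introduction}

Let $N_q(g)$ denote the maximal number of rational points on a curve\footnote{Curves are smooth, projective and geometrically irreducible. Logarithms are natural.} of genus $g$ over $\Fq$. The Hasse--Weil bound says that $N_q(g)\le 1+q+2g\sqrt q$, and Serre asked for lower bounds of the same shape, $N_q(g)\ge1+q+\tau\sqrt q$. Bergstr\"om, Howe, Lorenzo Garc\'ia and Ritzenthaler gave two main answers. By Katz--Sarnak theory, any $\tau<2g$ is admissible if $q$ is large enough in terms of $g$ and $\tau$ \cite[Cor.~2.3]{BHLR}. By an explicit construction,
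\begin{equation}\label{eq:BHLR}
N_q(g)>1+q+4\sqrt q-32
\end{equation}
for all $q$ and all $g\ge2$ \cite[Thm.~4.1]{BHLR}. The first bound is not uniform, and the second does not grow with~$g$.

Other methods apply when the genus is large. Elkies, Howe, Kresch, Poonen, Wetherell and Zieve \cite[Sec.~3.2]{EHKPWZ} deduced from Serre's class field towers that, for an absolute constant $d>0$,
\begin{equation}\label{eq:tower}
N_q(g)>d\,g\log q\qquad\text{for all $q$ and $g$.}
\end{equation}
This exceeds $1+q$ only when $g$ is at least of order $q/\log q$. At that same order, a pigeonhole argument of Stepanov \cite{Stepanov} gives hyperelliptic curves over prime fields with $2q$ points. For smaller genus, moment and coding-theoretic estimates give character sums of order $\sqrt{gq}$; see \cite{Levenshtein,Tietavainen}. Much better constructions exist over special fields (see for instance \cite{GV,Ihara}), but they do not extend to large prime fields.

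Our main result, Theorem~\ref{T:main}, is that for every prime power $q$ and every $\tau>0$,
\[
N_q(g)\ge1+q+\tau\sqrt q\qquad\text{for all}\quad g\ge(1+\eps)\frac{\tau^2}{\log q}+40\tau+B,
\]
where $B$ depends only on $\eps$. It follows (Corollary~\ref{C:main}) that for an absolute constant $c>0$,
\begin{equation}\label{eq:main}
N_q(g)\ge1+q+c\,\min\bigl\{g,\sqrt{g\log q}\bigr\}\sqrt q\qquad\text{for all $q$ and all $g\ge2$,}
\end{equation}
and that $N_q(g)\ge1+q+(1-o(1))\sqrt{gq\log q}$ as $g/\log q\to\infty$. For $g\le\log q$, the bound \eqref{eq:main} is optimal up to the value of $c$. For larger $g$ it gains a factor $\sqrt{\log q}$ over the moment estimates, and it has the largest order of magnitude that the Katz--Sarnak model allows (Remark~\ref{R:model}).

The proof has two parts. In Section~\ref{sec:moments} we use moments to show that a trace of moderate size occurs with Gaussian frequency in a family of hyperelliptic curves. In Section~\ref{sec:fiber} we turn this statement about frequency into a single fiber product that has many hyperelliptic quotients with such a trace.

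In Section~\ref{sec:modular} we ask whether \eqref{eq:main} is the truth over prime fields all the way up to $g=q/\log q$. It is not: modular curves do better by a power of $q$ once $g>q^{3/4+\eps}$. We do not determine the order of $N_q(g)-q-1$ over prime fields when $g/\log q$ is large. Unlike the curves of \cite{BHLR}, ours are in general not hyperelliptic, and for small $g$ the bound \eqref{eq:BHLR} remains numerically better.

\section{Lower bounds from moments}\label{sec:moments}

Let $\gamma_m=1\cdot3\cdots(2m-1)$ be the $2m$-th Gaussian moment, which is also the number of perfect matchings of $\{1,\dots,2m\}$. By concavity, $\log\gamma_m\ge\frac12\int_0^{2m}\log t\,dt$, so $\gamma_m\ge(2m/e)^m$. We begin with a variant of the Paley--Zygmund inequality.

\begin{lemma}\label{L:tail}
Let $0<\delta<1$, and let $\lambda$ be sufficiently large in terms of $\delta$. If a real random variable $X$ satisfies
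\begin{equation}\label{eq:moments}
\gamma_m/4\le\Ex X^{2m}\le2\gamma_m\qquad\text{for all integers $1\le m\le\lambda^2$,}
\end{equation}
then $\Pr(|X|\ge\lambda)\ge e^{-(1+\delta)\lambda^2/2}$.
\end{lemma}

\begin{proof}
Put $\eta=\delta/3$ and fix an integer $h$ with $(1+\eta)^h\ge32$. Let $m=\lceil(1+\eta)\lambda^2/2\rceil+h$ and $\mu^2=2(1+\eta)(m+h)$. For large $\lambda$ we have $m+h\le\lambda^2$. Pointwise,
\[
X^{2m}\le\lambda^{2h}X^{2m-2h}+\mu^{-2h}X^{2m+2h}+\mu^{2m}\mathbf 1_{|X|\ge\lambda}.
\]
Since $\gamma_m\ge(2m-2h)^h\gamma_{m-h}$ and $\gamma_{m+h}\le(2m+2h)^h\gamma_m$, each of the first two terms has expectation at most $2(1+\eta)^{-h}\gamma_m\le\gamma_m/16$. Hence
\[
\Pr(|X|\ge\lambda)\ge\frac{\gamma_m}{8\mu^{2m}}\ge\frac18\bigl(e(1+\eta)(1+h/m)\bigr)^{-m}\ge\frac18e^{-(1+\eta)m-h}.
\]
The lemma follows because $(1+\eta)^2<1+\delta$.
\end{proof}

We will verify \eqref{eq:moments} in two ways. As in \cite{BHLR}, let $\fraka_{2m}(n)$ be the dimension of the space of invariants in the $2m$-th tensor power of the standard representation of $\Sp_{2n}$.

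\begin{lemma}\label{L:symplectic}
We have $\fraka_{2m}(n)\le\gamma_m$. If $n\ge3\sqrt m$, then $\fraka_{2m}(n)\ge\gamma_m/2$.
\end{lemma}

\begin{proof}
By a theorem of Sundaram \cite{Sundaram} (see also \cite[Secs.~1--2]{RW}), $\fraka_{2m}(n)$ is the number of perfect matchings of $\{1,\dots,2m\}$ that contain no $s=n+1$ pairs $\{a_i,b_i\}$ with $a_1<\dots<a_s<b_1<\dots<b_s$. This gives the upper bound, with equality if $s>m$. If $s\le m$ and $n\ge3\sqrt m$, the proportion of matchings that do contain such pairs is at most
\[
\binom{2m}{2s}\frac{\gamma_{m-s}}{\gamma_m}=\binom ms\frac1{\gamma_s}\le\Bigl(\frac{e^2m}{2s^2}\Bigr)^s\le\frac{e^2}{18}<\frac12.\qedhere
\]
\end{proof}

For odd $q$, let $\chi$ be the quadratic character of $\Fq$, with $\chi(0)=0$. For a polynomial $f$, write $\chi_f$ for the function $x\mapsto\chi(f(x))$ on $\Fq$. Let $\Pc_r$ be the set of monic irreducible polynomials of degree $r$ over $\Fq$. If $r\ge2$ and $f\in\Pc_r$, then $\chi_f$ takes only the values $\pm1$.

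\begin{lemma}\label{L:primes}
Let $q\ge5$ be odd and let $r\ge4$. Then $\#\Pc_r\ge q^r/(2r)$. If $x_1,\dots,x_s\in\Fq$ are distinct, $s\ge1$, and $f$ is uniform in $\Pc_r$, then
\[
\bigl|\Ex\chi_f(x_1)\cdots\chi_f(x_s)\bigr|\le2(s+1)q^{-r/2}.
\]
\end{lemma}

\begin{proof}
At most $2q^{r/2}$ elements of $\F_{q^r}$ fail to generate it over $\Fq$, which gives the first claim. If $\xi$ is a root of $f$, then $\prod_i\chi_f(x_i)$ is the value at $\prod_i(x_i-\xi)$ of the quadratic character of $\F_{q^r}$. By Weil's bound, the sum of these values over all $\xi\in\F_{q^r}$ has modulus at most $(s-1)q^{r/2}$. Now remove the non-generators and divide by $r\#\Pc_r\ge q^r/2$.
\end{proof}

\begin{proposition}\label{P:tail}
Let $0<\delta<1$, let $\lambda$ be sufficiently large in terms of $\delta$, and let $q$ be odd with $\lambda\le2\log\log q$. Let $4\le r_1\le\dots\le r_k$ be even integers with $r_k\ge6\lambda$, and assume that $r_k\ge4\lambda^2$ or $k\le\log q$. Then there is a polynomial $f_0\in\Fq[x]$ of degree $1$ such that, for independent uniform $f_j\in\Pc_{r_j}$,
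\[
\Pr\Bigl(\sum_{x\in\Fq}\chi_{f_0f_1\cdots f_k}(x)\ge\lambda\sqrt q\Bigr)\ge\tfrac14e^{-(1+\delta)\lambda^2/2}.
\]
\end{proposition}

\begin{proof}
The hypotheses force $q$ to be large. Put $F=f_1\cdots f_k$, choose $t\in\Fq$ uniformly and independently, and let
\[
X=q^{-1/2}\sum_{x\in\Fq}\chi\bigl((t-x)F(x)\bigr).
\]
It is enough to prove that $\Pr(|X|\ge\lambda)\ge\frac12e^{-(1+\delta)\lambda^2/2}$. Indeed, we can then fix a suitable $t$ and take $f_0=a(t-x)$, with $\chi(a)$ equal to the more frequent sign. Let $1\le m\le\lambda^2$.

Suppose first that $r_k\ge4\lambda^2$. Condition on $t,f_1,\dots,f_{k-1}$, and expand $q^m\Ex X^{2m}$ as a sum over $2m$-tuples of elements of $\Fq\setminus\{t\}$. A tuple in which every element occurs an even number of times contributes $1$. The number of such tuples is at most $\gamma_mq^m$, and at least $\gamma_m(q-1)\cdots(q-m)\ge\gamma_mq^m/2$. By Lemma~\ref{L:primes}, the other tuples change $\Ex X^{2m}$ by at most
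\[
(4m+2)q^{m-r_k/2}\le(4m+2)q^{-m}\le1/4.
\]
So \eqref{eq:moments} holds, and Lemma~\ref{L:tail} applies.

Suppose now that $r_k<4\lambda^2$ and $k\le\log q$. Then $F$ has degree $r=2n$ with $n\ge3\lambda$ and $r\le(\log q)^2$. It is squarefree with probability at least $1-8k^2q^{-4}\ge1/2$. Condition on a squarefree $F$, and let $U$ be the affine line minus the zeros of $F$, so that $U(\Fq)=\Fq$. Fix an odd prime $\ell\nmid q$. The first $\ell$-adic cohomology groups of the curves $z^2=(t-x)F(x)$ form a lisse sheaf $\mathcal F$ on $U$, of rank $r$ and pure of weight $1$, whose Frobenius trace at $t$ is $-X\sqrt q$. This sheaf is everywhere tame, and its geometric monodromy group is $\Sp_{2n}$; see \cite[Sec.~10.1, in particular Thm.~10.1.16]{KS} and \cite[Sec.~4]{Hall}.

Apply the trace formula to $\mathcal G=\mathcal F^{\otimes2m}(m)$. We have $H^0_c=0$. Frobenius elements at rational points act on $\mathcal F$ by symplectic similitudes of multiplier $q$, so Frobenius acts as multiplication by $q$ on $H^2_c$, which has dimension $\fraka_{2m}(n)$. By tameness the Euler characteristic is $(1-r)r^{2m}$, whence $\dim H^1_c\le r^{2m+1}$. By \cite{Deligne}, the eigenvalues on $H_c^1$ have modulus at most $\sqrt q$. Therefore
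\[
\bigl|\Ex X^{2m}-\fraka_{2m}(n)\bigr|\le r^{2m+1}q^{-1/2}\le1/4,
\]
because $(2m+1)\log r=O((\log\log q)^3)$. Lemma~\ref{L:symplectic} now gives \eqref{eq:moments}, and Lemma~\ref{L:tail} applies again.
\end{proof}

\section{Lower bounds from fiber products}\label{sec:fiber}

\begin{theorem}\label{T:main}
For every $\eps>0$ there is a constant $B$ with the following property. If $q$ is a prime power, $\tau$ is a positive real number, and $g$ is an integer with
\begin{equation}\label{eq:genus}
g\ge(1+\eps)\frac{\tau^2}{\log q}+40\tau+B,
\end{equation}
then $N_q(g)\ge1+q+\tau\sqrt q$.
\end{theorem}

\begin{corollary}\label{C:main}\leavevmode
\begin{enumerate}
\item There is an absolute constant $c>0$ such that, for all $q$ and all $g\ge2$,
\[
N_q(g)\ge1+q+c\min\bigl\{g,\sqrt{g\log q}\bigr\}\sqrt q.
\]
One can take $c=1/41$ for all $q$ when $g$ exceeds an absolute constant.
\item For every $\eps\in(0,1)$ there is a constant $A$ such that, for all $q$ and all $g\ge A\log q$,
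\[
N_q(g)\ge1+q+(1-\eps)\sqrt{gq\log q}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $\eps=1$ and $\tau=\min\{g,\sqrt{g\log q}\}/41$. The right side of \eqref{eq:genus} is at most $0.98g+B$, which settles all large $g$. For the finitely many other $g\ge2$, \cite[Thm.~4.1]{BHLR} gives $N_q(g)\ge1+q+\sqrt q/3$. (In that theorem the constant $32$ of \eqref{eq:BHLR} is replaced by $5$ for odd $q<512$ and for $q\le8$, and by $12$ for even $q>8$.)

For (2), take $\tau=(1-\eps)\sqrt{g\log q}$. The right side of \eqref{eq:genus} is at most $(1-\eps)g+40g/\sqrt A+B$, and this is at most $g$ when $A$ is large.
\end{proof}

\begin{remark}\label{R:model}
The odd moments of the trace on $\USp_{2g}$ vanish, and its even moments are the $\fraka_{2m}(g)\le\gamma_m$. So the trace exceeds $\tau$ with probability at most $e^{-\tau^2/2}$. If we model the curves of genus $g$ by $q^{3g-3}$ Haar-random matrices, then with probability at least $1-q^{-3}$ no trace exceeds $\min\{2g,\sqrt{6g\log q}\}$. Corollary~\ref{C:main} reaches this threshold up to a constant factor, which tends to $\sqrt6$ as $g/\log q\to\infty$. This is only a statement about the model, and it gives no upper bound for $N_q(g)$.
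\end{remark}

Here is the idea of the proof for odd $q$. We look for pairs $\{f_j,f_j^*\}$, $1\le j\le k$, such that all $2^k$ ways of picking one polynomial from each pair make the sum in Proposition~\ref{P:tail} at least $\lambda\sqrt q$. The corresponding hyperelliptic curves are quotients of one $(\Z/2\Z)^{k+1}$-cover of $\PP^1$, to which they contribute $2^k\lambda\sqrt q$ points. Each pair is found by the Cauchy--Schwarz inequality, at the price of squaring the probability of success. The $j$-th pair must therefore be drawn from about $\exp(2^{j-2}\lambda^2)$ polynomials, so degree about $2^{j-2}\lambda^2/\log q$ suffices. These degrees form a geometric series, and the genus is about $(2^k\lambda)^2/(2\log q)$. The cover has $2^k-1$ further quadratic subcovers, which might cancel the gain; a positivity argument prevents this.

The repeated use of Cauchy--Schwarz is modeled on Erd\H os's theorem on complete partite hypergraphs \cite{Erdos}. Pairing polynomials whose character values agree is in the spirit of \cite{Stepanov}, and fiber products are a standard source of curves with many points \cite{GV}. The use of moments in this problem was suggested by Serre and carried out in \cite[Sec.~3]{BHLR}. The double covers that reach every genus come from \cite{EHKPWZ}. In particular, we will use \cite[Prop.~3.1]{EHKPWZ}:
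\begin{equation}\label{eq:4h}
N_q(g)\ge N_q(h)\qquad\text{whenever $g\ge4h$.}
\end{equation}

\emph{It suffices to prove Theorem~\ref{T:main} when $q$ and $\tau$ are both large in terms of $\eps$.} Indeed, \eqref{eq:tower} and \eqref{eq:genus} give $N_q(g)>d\tau^2+dB\log2$. If $q$ is bounded and $B$ is large, this exceeds $1+q+\tau\sqrt q$ for every $\tau$. The case $\tau<\tau_0$ follows from the case $\tau=\tau_0$ by enlarging $B$.

\subsection{Odd characteristic}

For a real function $u$ on $\Fq$, write $\Sigma(u)=\sum_{x\in\Fq}u(x)$. The next lemma chooses one pair.

\begin{lemma}\label{L:step}
Let $q\ge5$ be odd, $r\ge4$ and $\Lambda>0$. Let $v\colon\Fq\to\{0,\pm1\}$ have support of size $s$. Let $f$ be uniform in $\Pc_r$, let $\psi\colon\Fq\to\{\pm1\}$ be an independent random function, and put $\alpha=\Pr(\Sigma(v\chi_f\psi)\ge\Lambda)$. Let $\mathcal E$ be a finite set of polynomials with
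\begin{equation}\label{eq:room}
\#\mathcal E+1\le\frac{\alpha\,\#\Pc_r}{4\sqrt q}.
\end{equation}
Then there are $f,f^*\in\Pc_r$ with $f^*\notin\mathcal E\cup\{f\}$ such that the function $v'=v(\chi_f+\chi_{f^*})/2$ has support of size at least $(s-\sqrt s)/2$ and satisfies $\Pr_\psi(\Sigma(v'\psi)\ge\Lambda)\ge\alpha^2/6$.
\end{lemma}

\begin{proof}
Let $S$ be the support of $v$. It is nonempty, since $\alpha>0$. Let $I(f,\psi)$ be the indicator function of the event $\Sigma(v\chi_f\psi)\ge\Lambda$. For independent uniform $f,f^*\in\Pc_r$, put
\[
R=\Ex_\psi\bigl[I(f,\psi)I(f^*,\psi)\bigr],\qquad
H=\sum_{x\in S}\chi_f(x)\chi_{f^*}(x),\qquad
G=\max\{0,\,1+H/\sqrt s\}.
\]
The support of $v'$ has size $(s+H)/2$, and $\Pr_\psi(\Sigma(v'\psi)\ge\Lambda)\ge R$. So we need a pair with $f^*\notin\mathcal E\cup\{f\}$, $G>0$ and $R\ge\alpha^2/6$.

Exchanging the order of averaging, we find
\[
\Ex R=\Ex_\psi\bigl[(\Ex_fI(f,\psi))^2\bigr]\ge\alpha^2,\qquad
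\Ex[RH]=\sum_{x\in S}\Ex_\psi\bigl[(\Ex_fI(f,\psi)\chi_f(x))^2\bigr]\ge0.
\]
As $R\ge0$, it follows that $\Ex[RG]\ge\alpha^2$. We have $G\le2\sqrt q$ and $R\le\Ex_\psi I(f,\psi)$. Hence the pairs with $f^*\in\mathcal E\cup\{f\}$ contribute at most $2\sqrt q\,\alpha(\#\mathcal E+1)/\#\Pc_r\le\alpha^2/2$ to $\Ex[RG]$, and the other pairs contribute at least $\alpha^2/2$.

On the other hand, Lemma~\ref{L:primes} gives
\[
\Ex H^2=\sum_{x,x'\in S}\bigl(\Ex\chi_f(x)\chi_f(x')\bigr)^2\le s+36s^2q^{-4}\le2s.
\]
Thus $\Ex G\le1+\sqrt2<3$, and $(\alpha^2/6)\Ex G<\alpha^2/2$. So some pair with $f^*\notin\mathcal E\cup\{f\}$ has $RG>(\alpha^2/6)G$, and this pair is as required.
\end{proof}

\begin{proposition}\label{P:odd}
Let $0<\delta\le1/20$, let $\lambda$ be sufficiently large in terms of $\delta$, and let $q$ be odd with $\lambda\le2\log\log q$. For every $k\ge1$ there is a curve $C/\Fq$ with
\[
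\#C(\Fq)\ge1+q+2^k(\lambda-3)\sqrt q
\qquad\text{and}\qquad
g(C)\le(1+4\delta)\frac{4^k\lambda^2}{2\log q}+6\cdot2^k(k+\lambda).
\]
\end{proposition}

\begin{proof}
\emph{The degrees.} Put $\theta_j=2^j(1+2\delta)\lambda^2/2$ for $j\ge0$, and $\rho_j=4+(1+\delta)\theta_{j-1}/\log q$ for $j\ge1$. For $j<k$ let $r_j$ be the least even integer with $r_j\ge\rho_j$, and let $r_k$ be the least even integer with $r_k\ge\rho_k+6\lambda$. Then
\begin{equation}\label{eq:r}
r:=r_1+\dots+r_k\le6(k+\lambda)+(1+4\delta)\frac{2^k\lambda^2}{2\log q}.
\end{equation}
Since $\theta_{j-1}\ge\lambda^2/2$ is large, we have $4j\rho_j\le4\theta_{j-1}(4+2\theta_{j-1})\le e^{\delta\theta_{j-1}}$. The function $q^\rho/\rho$ increases for $\rho\ge1$, so
\begin{equation}\label{eq:count}
\#\Pc_{r_j}\ge\frac{q^{\rho_j}}{2\rho_j}=\frac{q^4e^{(1+\delta)\theta_{j-1}}}{2\rho_j}\ge2j\sqrt q\,e^{\theta_{j-1}}.
\end{equation}
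If $r_k<4\lambda^2$, then $2^k<16\log q$ and so $k\le\log q$. Thus Proposition~\ref{P:tail} applies and provides a linear polynomial $f_0$.

\emph{The pairs.} Let $\psi_j$ be the random function $\prod_{j<i\le k}\chi_{P_i}$, where the $P_i\in\Pc_{r_i}$ are independent and uniform. In particular $\psi_k=1$. Put $v_0=\chi_{f_0}$. We choose $f_j,f_j^*\in\Pc_{r_j}$ successively so that the functions $v_j=v_{j-1}(\chi_{f_j}+\chi_{f_j^*})/2$ satisfy
\begin{equation}\label{eq:induction}
\Pr\bigl(\Sigma(v_j\psi_j)\ge\lambda\sqrt q\bigr)\ge6e^{-\theta_j}.
\end{equation}
For $j=0$ this follows from Proposition~\ref{P:tail}, since $e^{\delta\lambda^2/2}\ge24$. At step $j$, apply Lemma~\ref{L:step} with $v=v_{j-1}$, $\psi=\psi_j$, $\Lambda=\lambda\sqrt q$ and $\mathcal E=\{f_i,f_i^*:1\le i<j\}$. By induction $\alpha\ge6e^{-\theta_{j-1}}$, so \eqref{eq:room} follows from \eqref{eq:count}. The lemma gives \eqref{eq:induction}, because $\alpha^2/6\ge6e^{-\theta_j}$. For $j=k$ nothing is random any more, and \eqref{eq:induction} says that $\Sigma(v_k)\ge\lambda\sqrt q$.

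Let $s_j\ge1$ be the size of the support of $v_j$, and put $u_j=2^js_j$. Then $u_0=q-1$, and Lemma~\ref{L:step} gives
\[
u_j\ge\sqrt{u_{j-1}}\bigl(\sqrt{u_{j-1}}-2^{(j-1)/2}\bigr)\ge\min\{u_{j-1},q\}-2^{(j-1)/2}\sqrt q.
\]
(When $u_{j-1}>q$, the second inequality uses the fact that the factor in parentheses is nonnegative.) Hence
\[
u_k\ge q-1-\frac{2^{k/2}-1}{\sqrt2-1}\sqrt q\ge1+q-3\cdot2^{k}\sqrt q.
\]
The set $Z=\{x\in\Fq:v_k(x)=1\}$ has $(s_k+\Sigma(v_k))/2$ elements, so
\begin{equation}\label{eq:Z}
2^{k+1}\#Z\ge1+q+2^k(\lambda-3)\sqrt q.
\end{equation}

\emph{The curve.} Put $w_0=f_0f_1\cdots f_k$ and $w_j=f_jf_j^*$ for $1\le j\le k$. No nonempty product of distinct $w_j$ is a square in $\Fqbar(x)$. Indeed, if $w_0$ occurs, the root of $f_0$ is a simple zero of the product. Otherwise $f_j^*$ divides the product exactly once, where $j$ is the largest index that occurs. So $\Fq(x,\sqrt{w_0},\dots,\sqrt{w_k})$ is the function field of a curve $C/\Fq$ that is a Galois cover of $\PP^1$ of degree $2^{k+1}$.

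This cover is tame and has at most $2r+2$ geometric branch points, all with ramification index $2$. The Riemann--Hurwitz formula gives $g(C)\le1+2^k(r-1)\le2^kr$, and \eqref{eq:r} yields the bound on the genus. If $x\in Z$, then $\chi_{f_j}(x)=\chi_{f_j^*}(x)$ for all $j\ge1$ and $\chi_{w_0}(x)=1$. So every $w_j(x)$ is a nonzero square, and $x$ splits completely in $C$. Now \eqref{eq:Z} yields the bound on the number of points.
\end{proof}

The following sharpening of \eqref{eq:4h} is obtained by the argument of \cite[Sec.~2.1]{EHKPWZ}.

\begin{lemma}\label{L:double}
Let $0<\delta<1$ and let $q$ be odd with $q^{\delta/2}\ge16$. Then $N_q(g)\ge N_q(h)$ whenever $g\ge(2+\delta)h+3$.
\end{lemma}

\begin{proof}
Let $C$ be a curve of genus $h$ with Jacobian $J$, and put $b=g-2h+1\ge\delta h+4$. By \cite[Lem.~2.1(i)]{EHKPWZ}, $C$ has more than $q^{b/2}(q^{b/2}-6h-3)/b$ places of degree $b$. Since $q^{b/2}\ge b$ and $q^{b/2}\ge q^216^h$, this number exceeds $4^h\ge\#\bigl(J(\Fq)/2J(\Fq)\bigr)$. So there are distinct places $P,P'$ of degree $b$ and a function with divisor of the form $P-P'+2D$. Its square root defines a double cover of $C$ of genus $2h-1+b=g$. This cover and its quadratic twist have $2\#C(\Fq)$ rational points between them.
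\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:main}} for odd $q$]
Choose $0<\delta\le1/20$ with $(1+\delta)^3(1+5\delta)\le1+\eps$. Put $Y=(1+\delta)\tau$ and $L=\min\{\log Y,\log\log q\}$. As $q$ and $\tau$ are large, so is $L$. Let $k\ge1$ be the integer for which $\lambda=Y/2^k$ lies in $[L,2L)$, and let $C$ be the curve of Proposition~\ref{P:odd}. Since $2^k(\lambda-3)=Y(1-3/\lambda)\ge\tau$, we have $\#C(\Fq)\ge1+q+\tau\sqrt q$.

We also have $\log Y\le L+Y/\log q$. This is clear if $L=\log Y$, and otherwise it follows from $\log Y=L+\log(Y/\log q)$. As $k\le2\log Y$, we get
\[
2^kk=\frac{Yk}\lambda\le2Y+\frac{2Y^2}{L\log q}.
\]
Taking $L\ge24/\delta$, we conclude that
\[
g(C)\le(1+5\delta)\frac{Y^2}{2\log q}+18Y,
\qquad\text{and so}\qquad
(2+\delta)g(C)+3\le(1+\eps)\frac{\tau^2}{\log q}+40\tau+3.
\]
Lemma~\ref{L:double} completes the proof.
\end{proof}

\subsection{Characteristic \texorpdfstring{$2$}{2}}

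Here the quadratic forms method of van der Geer and van der Vlugt \cite{GV} gives more than we need. Let $q=2^n$, let $\Tr$ be the absolute trace, and put $T(f)=\sum_{x\in\Fq}(-1)^{\Tr f(x)}$. Suppose $V\subset\Fq[x]$ is a finite $\F_2$-subspace whose nonzero elements have odd degree. The equations $z^2+z=f$, for $f\in V$, then define an elementary abelian cover $C_V$ of $\PP^1$. Its Jacobian is isogenous to the product of those of its quadratic subcovers, so
\[
g(C_V)=\sum_{0\ne f\in V}\frac{\deg f-1}2,\qquad\#C_V(\Fq)=1+q+\sum_{0\ne f\in V}T(f).
\]

\begin{lemma}\label{L:even}
If $q=2^n$ and $1\le\tau\le(q-1)\sqrt q$, there is a curve over $\Fq$ of genus at most $8\tau$ with at least $1+q+\tau\sqrt q$ rational points.
\end{lemma}

\begin{proof}
Suppose first that $\tau\le\sqrt q/8$. By Parseval's identity, there is a polynomial $f_0=x^3+bx+b'$ with $T(f_0)\ge\sqrt q$. The quadratic form $Q(x)=\Tr(x^3+bx)$ vanishes on an $\F_2$-subspace $U$ of dimension at least $n/2-1$. For $u\in U$ and $w=u^2+u^{1/2}$ we have $Q(x+u)=Q(x)+\Tr(wx)$, so $T(f_0+wx)=T(f_0)$. The additive map $u\mapsto w$ has at most $4$ elements in its kernel, so these $w$ form a space with at least $\sqrt q/8$ elements. Choose a subspace $W$ of it with $\tau\le\#W<2\tau$, and let $V$ be spanned by $f_0$ and the $wx$ with $w\in W$. Then $C_V$ has genus $\#W$ and at least $1+q+\#W\sqrt q$ points.

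Suppose now that $\tau>\sqrt q/8$. Put $i=\lfloor n/2\rfloor+1$ and
\[
f_a=ax^{2^i+1}+a^{2^{n-i}}x^{2^{n-i}+1}\qquad(a\in\Fq).
\]
On $\Fq$ the second term is the $2^{n-i}$-th power of the first, so $T(f_a)=q$. Let $k\ge1$ be minimal with $(2^k-1)\sqrt q\ge\tau$; then $k\le n$. Let $V$ consist of the $f_a$ with $a$ in a $k$-dimensional subspace of $\Fq$. Then $C_V$ has $1+q+(2^k-1)q$ points and genus $(2^k-1)2^{i-1}\le(2^k-1)\sqrt q$. This is less than $8\tau$ if $k=1$, and less than $3\tau$ if $k\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:main}} for even $q$]
If $\tau\le(q-1)\sqrt q$, combine Lemma~\ref{L:even} with \eqref{eq:4h}. Otherwise \eqref{eq:tower} gives $N_q(g)>d\tau^2\ge1+q+\tau\sqrt q$, since $q$ is large.
\end{proof}

\section{Lower bounds from modular curves}\label{sec:modular}

When the genus is large enough, the threshold of Remark~\ref{R:model} can be exceeded by a power of $q$, even over prime fields.

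\begin{theorem}\label{T:modular}
Let $\eps>0$. For every sufficiently large prime power $q$ prime to $30$ and every $g\ge q^{3/4}$, we have $N_q(g)\ge q^{5/8-\eps}g^{1/2}$.
\end{theorem}

This improves on both Corollary~\ref{C:main} and \eqref{eq:tower} when $q^{3/4+3\eps}\le g\le q^{5/4-3\eps}$. The proof adapts Ihara's twist of $X(N)$, which makes the supersingular points rational over $\F_{p^2}$ (see \cite{Ihara} and \cite[Sec.~3.3]{EHKPWZ}), to a class of ordinary elliptic curves. It uses Siegel's bound for class numbers, so it is ineffective.

\begin{proof}
Let $p$ be the characteristic. Choose $m\in\{1,2\}$ with $mq\equiv1\bmod3$, and let $N\ge3$ be the largest power of $3$ with $20N^2\le\sqrt q$. Then $N\asymp q^{1/4}$ and $4N^3\le g$. Let $M\ge1$ be the largest power of $5$ with $4N^3M^2\le g$.

The integer $mq$ is a square modulo $N^2$. Also, $s^2-mq$ is a nonzero square modulo $5$ if we take $s\equiv0,1,2,0$ when $mq\equiv1,2,3,4\bmod5$, respectively. So there is an integer $s$ with $0<s\le10N^2$ and $p\nmid s$ such that $N^2\mid s^2-mq$ and $s^2-mq$ is a nonzero square modulo $5$. Put
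\[
D=(mq-s^2)/N^2\ge\sqrt q,\qquad\mathcal O=\Z[\sqrt{-D}],\qquad\pi=s+N\sqrt{-D}.
\]
Then $\pi$ has norm $mq$ and trace $2s$. Its characteristic polynomial has two roots in $\Z_5^\times$ that are distinct modulo $5$. Let $u$ be one of them.

Fix a primitive $N$-th root of unity $\zeta\in\Fqbar$. Consider tuples $(E,G,P_1,P_2,Q)$, where $E$ is an elliptic curve, $G$ is a subgroup of order $m$, $(P_1,P_2)$ is a basis of $E[N]$ with Weil pairing $\zeta$, and $Q$ is a point of order $M$. Their compactified moduli space $X/\Fqbar$ is the reduction of the modular curve of level $\Gamma_0(m)\cap\Gamma(N)\cap\Gamma_1(M)$. It is smooth and irreducible \cite{KM}. This group has index at most $3N^3M^2$ in $\SL_2(\Z)$, so $X$ has genus at most $N^3M^2\le g/4$.

Write $\phi\colon E\to E/G$ for the quotient map, and define
\[
\Phi(E,G,P_1,P_2,Q)=\bigl(E/G,\ \phi(E[m]),\ s^{-1}\phi P_1,\ s^{-1}\phi P_2,\ u^{-1}\phi Q\bigr)^{(q)},
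\]
where the superscript denotes the $q$-th power Frobenius conjugate. The new Weil pairing is $\zeta^{mq/s^2}=\zeta$, so $\Phi$ maps $X$ to itself. It is the composite of an isomorphism and a $q$-th power Frobenius morphism. By Weil descent, $\Phi$ is the Frobenius endomorphism of a model $X_0$ of $X$ over $\Fq$. Thus $X_0(\Fq)$ is the set of fixed points of $\Phi$.

Since $-DN^2\equiv s^2\not\equiv0\bmod p$, the prime $p$ splits in $\mathcal O$ and is prime to its conductor. By Deuring's theory \cite{Deuring}, there are $h(\mathcal O)$ isomorphism classes of ordinary elliptic curves $E/\Fqbar$ with endomorphism ring $\mathcal O$, where $h$ is the class number. Let $E$ be one of them. As $\pi+\bar\pi=2s$ is separable, we can normalize the action of $\mathcal O$ so that $\bar\pi$ is separable. Then $\pi$ has inseparable degree $q$, and the group $G$ of geometric points of its kernel has order $m$. So $\pi$ factors as
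\[
E\xrightarrow{\ \phi\ }E/G\xrightarrow{\ \mathrm{Frob}\ }(E/G)^{(q)}\xrightarrow{\ \sim\ }E.
\]
If $m=2$, then $\pi^2=2s\pi-2q$ kills $E[2]$; hence $\pi(E[m])=G$ for both values of $m$. Moreover, $\pi$ acts as $s$ on $E[N]$, and as $u$ on a cyclic subgroup of order $M$. It follows that $(E,G,P_1,P_2,Q)$ is fixed by $\Phi$ for every basis $(P_1,P_2)$ with pairing $\zeta$ and every generator $Q$ of that subgroup.

The only automorphisms of $E$ are $\pm1$, and Siegel's theorem gives $h(\mathcal O)\gg_\eps D^{1/2-\eps}$; we may assume $\eps<1/2$. With \eqref{eq:4h} we obtain
\[
N_q(g)\ge\#X_0(\Fq)\ge\tfrac12\,h(\mathcal O)\,\#\SL_2(\Z/N\Z)\,\#(\Z/M\Z)^\times\gg_\eps q^{1/4-\eps/2}N^3M\gg q^{5/8-\eps/2}g^{1/2},
\]
which proves the theorem.
\end{proof}

\end{document}
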